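\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand*{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathrm{C}^*}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\III}{\mathrm{III}_1}
\newcommand{\Leb}{\mathrm{Leb}}

\title[Exotic flows on Kirchberg algebras]{Exotic flows on the Cuntz algebra $\mathcal{O}_2$ and other Kirchberg algebras}
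\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the inverse temperature does not classify flows of type $\III$ on $\cO_2$. For each $\beta\neq0$, every unital UCT Kirchberg algebra carries a continuum of pairwise non-cocycle conjugate flows which have a simple monotracial crossed product and a unique KMS state, at inverse temperature $\beta$. None of them is equivariantly $\Z$-stable. The same construction gives outer flows whose crossed products are simple and traceless, but not purely infinite. Thus Kishimoto's dichotomy between KMS states and the Rokhlin property fails for general flows.
\end{abstract}

\maketitle

\section*{Introduction}

The uniqueness of the injective factor of type $\III$, due to Connes and Haagerup \cite{Con76,Haa87}, can be read as a theorem about flows. Suppose that a flow on a separably acting injective factor has a normal KMS state at inverse temperature $\beta\neq0$, and that its crossed product is a factor. Then $\beta$ determines the flow up to cocycle conjugacy. Finding the $\C$-algebraic counterpart of this statement is a guiding problem in the study of flows without the Rokhlin property.

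The model examples are the quasi-free flows $s_k\mapsto e^{itL_k}s_k$ on $\cO_2$, with $L_1/L_2$ irrational. Their crossed products are simple, and they obey a dichotomy. If $L_1$ and $L_2$ have opposite signs, then the flow has the Rokhlin property \cite{Kish02}, and such flows are unique on every Kirchberg algebra by a theorem of Szab\'o \cite{Sza21}. If the signs agree, then the crossed product has a unique trace, which is scaled by the dual flow \cite{KK96}. We say that a flow on a unital $\C$-algebra is of \emph{type $\III$} if its crossed product is simple and has this last property (Definition \ref{defn: III}). Such a flow has exactly one KMS state. Kishimoto asked whether its inverse temperature is a complete invariant in the quasi-free case (see \cite{Kish02} and \cite[Problem LV]{STW}), and Neagu proved that this is so for generic parameters \cite{Nea25}.

A key step in \cite{Nea25} is to show that the flows in question are equivariantly $\Z$-stable. For discrete groups, this step comes for free: every action of a countable amenable group on a Kirchberg algebra is equivariantly $\Z$-stable \cite{Sza18}, and the corresponding statement is now known for all unital classifiable $\C$-algebras (see \cite{Gar26} and the references there). For flows there are elementary obstructions coming from ideals. For example, the crossed product by the gauge flow on $\cO_\infty$ has an elementary subquotient. The real question is therefore whether regularity is automatic once the crossed product is simple, or at least once the flow is of type $\III$. If it were, one could hope for a Connes--Haagerup theorem for flows on $\cO_2$ with no further hypotheses. Our main result shows that there is no such theorem, on $\cO_2$ or on any other unital UCT Kirchberg algebra.

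\begin{introthm}[Theorem \ref{thm: KMS}]\label{thm: A}
Let $A$ be a unital Kirchberg algebra satisfying the UCT and let $\beta\neq0$. There are pairwise non-cocycle conjugate flows $\gamma^\theta$ on $A$, for $\theta\in[1,2)$, which are all of type $\III$ at inverse temperature $\beta$. None of the crossed products $A\rtimes_{\gamma^\theta}\R$ is $\Z$-stable. In particular, no $\gamma^\theta$ is equivariantly $\Z$-stable.
\end{introthm}

For $A=\cO_2$, these flows agree with the quasi-free flows of type $\III$ at inverse temperature $\beta$ in their KMS data, in their von Neumann algebraic completion, and in the $K$-theory, traces and ideals of their crossed products. Nevertheless, none of them is cocycle conjugate to a quasi-free flow (Remark \ref{rmk: QF}). The other half of Kishimoto's dichotomy breaks down as well.

\begin{introthm}[Theorem \ref{thm: Traceless}]\label{thm: B}
Let $A$ be a unital Kirchberg algebra satisfying the UCT. There are pairwise non-cocycle conjugate, pointwise outer flows $\gamma^\theta$ on $A$, for $\theta\in[1,2)$, whose crossed products are simple and traceless but not purely infinite. These flows have neither a KMS state nor the Rokhlin property.
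\end{introthm}

To our knowledge, these are the first flows on Kirchberg algebras whose crossed products are simple but not $\Z$-stable. They play the role for flows that the examples of Villadsen, R{\o}rdam and Toms \cite{Vil99,Ror03,Tom08} play for $\C$-algebras, with the difference that the underlying algebra is classifiable and the irregularity lies entirely in the dynamics. As in \cite{Tom08}, it is the Cuntz semigroup that tells the examples apart.

\begin{introthm}[Theorem \ref{thm: Rigid}]\label{thm: C}
In each of the two families, the parameter $\theta$ is determined by the action of the dual flow on $\Cu(A\rtimes_{\gamma^\theta}\R)$.
\end{introthm}

Our flows come from quasi-free flows on a Toeplitz--Pimsner algebra with infinitely many generators, each twisted by a line bundle. Every twist is shared by infinitely many generators, and a sum of many copies of a line bundle contains a trivial bundle. This makes the algebra purely infinite. However, the $j$-th generator has energy $\theta2^j$, so only boundedly many of these copies are visible in a given window of energies. An Euler class therefore survives in the crossed product, and it remembers $\theta$.

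The harder task is to make this compatible with a unique trace. Simplicity of the crossed product requires a generator of negative energy, and for a Cuntz algebra such a generator rules out KMS states at positive inverse temperature. We get around this by placing $\bigotimes_\N(\mathbb C\oplus M_2)$ in the coefficient algebra. The Euler class lives on its finite-dimensional fibres, while the trace lives on its infinite-dimensional fibres, where each generator has relative dimension $1/2$. We then tune the energies so that they define a random walk of mean zero, and deduce uniqueness of the trace from recurrence.

The use of Euler classes goes back to Villadsen \cite{Vil99}, and the combination of line bundles over an infinite product with partial point evaluations is R{\o}rdam's \cite{Ror03}. Toeplitz--Pimsner algebras were used to produce Kirchberg algebras by Kumjian \cite{Kum04}. The description of their KMS states by subinvariant traces is due to Laca and Neshveyev \cite{LN04}; see also \cite{MS26}.

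\section{Preliminaries}

\subsection{Flows and dual flows}

Traces are always assumed to be densely defined and lower semicontinuous. Let $\alpha$ be a flow on a $\C$-algebra $A$ and write $\lambda_t=e^{itH}$ for the canonical unitaries in $\cM(A\rtimes_\alpha\R)$. The crossed product is the closed span of the elements $af(H)$, for $a\in A$ and $f\in C_0(\R)$. We normalise the dual flow by
\[\widehat\alpha_t(af(H))=af(H+t).\]
Cocycle conjugate flows have conjugate dual flows (see \cite[Proposition 1.2]{Nea25}). The flow $\alpha$ is \emph{equivariantly $\Z$-stable} if it is cocycle conjugate to $\alpha\otimes\mathrm{id}_\Z$, in which case $A\rtimes_\alpha\R$ is $\Z$-stable.

\begin{defn}\label{defn: III}
Let $\beta\neq0$. A flow $\alpha$ on a unital $\C$-algebra $A$ is of \emph{type $\III$ at inverse temperature $\beta$} if $A\rtimes_\alpha\R$ is simple, has a nonzero trace $\tau$ which is unique up to scalars, and $\tau\circ\widehat\alpha_t=e^{-\beta t}\tau$ for all $t\in\R$.
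\end{defn}

For unital $A$, the KMS states at inverse temperature $\beta$ are in bijection with the rays of traces satisfying $\tau\circ\widehat\alpha_t=e^{-\beta t}\tau$ \cite[Section 3]{KK96}. A flow of type $\III$ thus has exactly one KMS state $\varphi$. The continuous core of $\pi_\varphi(A)''$ is $\pi_\tau(A\rtimes_\alpha\R)''$, which is a factor, so $\pi_\varphi(A)''$ is a factor of type $\III$.

We will build flows on stable algebras, and pass to unital ones by the following standard device.

\begin{lemma}\label{lemma: Corner}
Let $A$ be unital and let $\alpha$ be a flow on $A\otimes\cK$. There is a flow $\gamma$ on $A$ such that $A\rtimes_\gamma\R$ is isomorphic, equivariantly for the dual flows, to a full corner of $(A\otimes\cK)\rtimes_\alpha\R$. Moreover, $\gamma_t$ is outer whenever $\alpha_t$ is.
\end{lemma}

\begin{proof}
The domain of the generator $\delta$ of $\alpha$ contains a projection $p$ close to $1\otimes e_{11}$. The element $x=\delta(p)p-p\delta(p)$ is skew-adjoint and $[x,p]=\delta(p)$. So $\delta-[x,\cdot\,]$ generates a cocycle perturbation of $\alpha$ which fixes $p$. Let $\gamma$ be its restriction to $p(A\otimes\cK)p\cong A$. The last assertion holds because an automorphism which is inner on an invariant full corner is inner.
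\end{proof}

\subsection{Cuntz comparison}

We write $\precsim$ for Cuntz subequivalence, $\Cu(B)$ for the Cuntz semigroup, and $d_\tau(a)=\lim_n\tau(a^{1/n})$. The inclusion of a full hereditary subalgebra in a separable $\C$-algebra induces a bijection on traces and an isomorphism of Cuntz semigroups. We need one consequence of $\Z$-stability. It follows from \cite[Theorem 4.5]{Ror04} and \cite[Proposition 6.2]{ERS11}, since quasitraces on exact $\C$-algebras are traces.

\begin{prop}\label{prop: Strict}
Let $B$ be simple, exact and $\Z$-stable, and let $a,b\in B_+$ with $b\neq0$. If $d_\tau(a)\leq\frac12d_\tau(b)$ for every trace $\tau$ on $B$, then $a\precsim b$.
\end{prop}

\subsection{Toeplitz--Pimsner algebras}

Let $J=\{0,1,2,\ldots\}$ and let $W$ be the set of finite words in the letters $J$, including the empty word $\emptyset$. Let $D$ be a separable $\C$-algebra and let $\rho_j\colon D\to\cM(D)$, for $j\in J$, be nondegenerate $*$-homomorphisms with $\bigcap_j\ker\rho_j=0$. We extend them to $\cM(D)$ and put $\rho_w=\rho_{j_1}\circ\cdots\circ\rho_{j_n}$ for $w=j_1\cdots j_n$. On the Fock module $\ell^2(W)\otimes D$, define
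\[d(\delta_w\otimes x)=\delta_w\otimes\rho_w(d)x,\qquad s_j(\delta_w\otimes x)=\delta_{wj}\otimes x,\]
for $d\in\cM(D)$ and $j\in J$. The $s_j$ are isometries with orthogonal ranges. With $s_w=s_{j_n}\cdots s_{j_1}$, we have $ds_w=s_w\rho_w(d)$. The $\C$-algebra
\[\cT(D,\rho)=\overline{\mathrm{span}}\{s_vds_w^*\colon v,w\in W,\ d\in D\}\]
is the Toeplitz algebra of the correspondence $\bigoplus_j{}_{\rho_j}D$. An approximate unit of $D$ is one for $\cT(D,\rho)$. The inclusion $D\subseteq\cT(D,\rho)$ is a $KK$-equivalence \cite[Theorem 4.4]{Pim97}, and $\cT(D,\rho)$ is nuclear if $D$ is \cite[Theorem 7.2]{Kat04}. We write $a_{w,w}\in\cM(D)$ for the diagonal entries of an operator $a$ on the Fock module.

\begin{lemma}\label{lemma: Compress}
Let $a\in\cT(D,\rho)$ be positive and nonzero. There are a nonzero $d\in D_+$ and $j_0\in J$ with the following property. If $G$ is a finite set of letters $j\geq j_0$, and $d_j\in D_+$ satisfies $d_j\precsim\rho_j(d)$ in $\cM(D)$ for $j\in G$, then $\bigoplus_{j\in G}d_j\precsim a$.
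\end{lemma}

\begin{proof}
Some entry $a_{w,w}$ is nonzero. Replacing $a$ by $(s_wx)^*a(s_wx)$ for a suitable $x\in D$, we may assume that $a_0=a_{\emptyset,\emptyset}\in D$ is nonzero. Put $\varepsilon=\|a_0\|/2$, $c=(a_0-\varepsilon)_+$ and $d=c^3$. The element $a-a_0$ is within $\varepsilon$ of a finite sum of terms $s_vxs_w^*$ with $(v,w)\neq(\emptyset,\emptyset)$. Let $j_0$ exceed all letters which occur in this sum. Then
\[(s_i^*as_j)_{i,j\in G}\geq\mathrm{diag}(\rho_j(a_0)-\varepsilon)_{j\in G}.\]
Given $x_j\in D$, the row $V=(s_j\rho_j(c)x_j)_{j\in G}$ has entries in $\cT(D,\rho)$ and satisfies $V^*aV\geq\bigoplus_jx_j^*\rho_j(d)x_j$. As $d_j\in D$, we can choose $x_j\in D$ with $x_j^*\rho_j(d)x_j$ arbitrarily close to $d_j$.
\end{proof}

\subsection{Quasi-free flows}

Let $L=(L_j)_{j\in J}$ be real numbers. We call $L_w=L_{j_1}+\cdots+L_{j_n}$ the \emph{energy} of $w=j_1\cdots j_n$. The unitaries $U_t(\delta_w\otimes x)=e^{itL_w}\delta_w\otimes x$ implement a flow $\alpha^L$ on $\cT(D,\rho)$, with
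\[\alpha^L_t(s_vds_w^*)=e^{it(L_v-L_w)}s_vds_w^*.\]
Put $\tilde D=C_0(\R,D)$ and $\tilde\rho_j(x)(r)=\rho_j(x(r+L_j))$. Let $\cT(D,\rho)$ act pointwise on $\ell^2(W)\otimes\tilde D$, and let $H$ act on the $w$-th summand as multiplication by $r+L_w$. By Fell's absorption principle, this represents the crossed product faithfully, and we obtain
\begin{equation}\label{eq: Crossed}
\cT(D,\rho)\rtimes_{\alpha^L}\R=\cT(\tilde D,\tilde\rho).
\end{equation}
Here $df(H)$ corresponds to the function $r\mapsto f(r)d$ in $\tilde D$.

\section{The construction}

\subsection{Letters and energies}

Assign to each letter $j$ a \emph{class} $k(j)\in\N=\{1,2,\ldots\}$, in such a way that every class contains infinitely many letters, $k(j)=1$ for $j\leq3$, and $k(j)\leq j$ for $j\geq1$.

\begin{defn}\label{defn: Admissible}
A sequence $L=(L_j)_{j\in J}$ is \emph{admissible with parameter} $\theta\in[1,2)$ if $L_j=\theta2^j$ for $j\geq4$, while $L_0,\ldots,L_3$ lie in $[-1,16]$ and generate a dense subsemigroup of $\R$.
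\end{defn}

\begin{lemma}\label{lemma: Count}
For each $n\in\N$ there is $c_n\in\N$ such that, for every admissible $L$, at most $c_n$ words of length $n$ have their energy in any given interval of length one.
\end{lemma}

\begin{proof}
Put $L_j'=L_j+2\geq1$. It suffices to count the words of length $n$ with $L'_w\in[s,s+1]$, where $s\geq1$. Such a word contains a letter $j$ with $s/n\leq L'_j\leq2s$. Since $L'_j$ grows geometrically for $j\geq4$, the number of these letters is bounded in terms of $n$ alone. Delete this letter and use induction.
\end{proof}

Choose $\eta_k\in(0,1)$ such that, for every admissible $L$, the first letter $j$ of class $k$ satisfies $\frac12e^{-L_j}\geq\eta_k$. Next choose integers $T_k\geq k$ with
\begin{equation}\label{eq: T}
T_{k+1}\geq2T_k\quad\text{and}\quad(1-\eta_{k+2})^{T_k}\leq2^{-k},
\end{equation}
and finally put
\begin{equation}\label{eq: n}
n_k=2^{T_k}(c_1+\cdots+c_{T_k}).
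\end{equation}
None of these constants depends on $L$.

\subsection{The base space}

Let $Q=[0,1]^\N$ be the Hilbert cube and let $Q_0$ be the face on which the first coordinate vanishes. Put
\[\Omega=\{1,2\}^\N,\qquad Z=\prod_{(v,l)\in W\times\N}\mathbb{CP}^{n_l},\qquad Y=[0,\infty)\times Q\times\Omega\times Z.\]
We write points of $Y$ as $y=(h,u,\omega,z)$. The first two factors will control the $K$-theory, the third will make room for a trace, and the fourth will carry the Euler classes. Fix points $y^k=(h^k,u^k,\omega^k,z^k)$, for $k\in\N$, such that $h^k\leq k-1$, $u^k\notin Q_0$, and every nonempty open set contains $y^k$ for infinitely many $k$.

A letter $j$ of class $k$ acts continuously on $Y$ by
\[yj=\big(\max(h-1,h^k),\ u^k,\ \omega j,\ zj\big),\]
where
\begin{align*}
\omega j&=(\omega^k_1,\ldots,\omega^k_{k-1},\omega_{k+1},\omega_{k+2},\ldots),\\
(zj)_{v,l}&=\begin{cases}z^k_{v,l}&\text{if }|v|+T_l<T_k,\\ z_{jv,l}&\text{otherwise.}\end{cases}
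\end{align*}
Thus $j$ removes the first $k$ entries of $\omega$ and inserts $k-1$ prescribed ones. We extend this to a right action of $W$. The following formulas are immediate by induction.

\begin{lemma}\label{lemma: Formulas}
Let $w=j_1\cdots j_n$ be nonempty, let $k_m=k(j_m)$, and put $R(w)=\max_m(m+k_m)-1\geq n$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item The first two coordinates of $yw$ are the same for all $y$ with $h\leq n$. If all letters of $w$ have class $1$, they are then $0$ and $u^1$.\label{item: h}
\item The sequence $\omega w$ is obtained by replacing the first $R(w)$ entries of $\omega$ by a string of length $R(w)-n$ which depends only on $w$.\label{item: omega}
\item If $n+|v|+T_l\geq m+T_{k_m}$ for all $m\leq n$, then $(zw)_{v,l}=z_{wv,l}$. Otherwise, $(zw)_{v,l}$ does not depend on $z$.\label{item: z}
\end{enumerate}
\end{lemma}

\subsection{The coefficient algebra}

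Let $F=M_1\oplus M_2$, let $E=1\oplus e_{11}\in F$, and put
\[D^0=C_0([0,\infty)\times Q\times Z)\otimes F^{\otimes\N},\qquad\bar D=D^0\otimes\cK.\]
The primitive ideal space of $\bar D$ is $Y$. The fibre at $y$ is $(\bigotimes_iM_{\omega_i})\otimes\cK$, and we write $\tau_y$ for its trace, normalised at $1\otimes e_{11}$. Let $\ell_k\in C(Z,M_{n_k+1})$ be the projection onto the line $z_{\emptyset,k}$. Let $\mathrm{ev}_k$ be the irreducible representation of $F^{\otimes(k-1)}$ indexed by $(\omega^k_1,\ldots,\omega^k_{k-1})$.

For a letter $j$ of class $k$, define a $*$-homomorphism $\rho_j^0$ from $D^0$ to a matrix algebra over $D^0$ by
\begin{equation}\label{eq: rho}
\rho_j^0\big(f\otimes(c'\otimes c)\big)=\mathrm{ev}_k(c')\otimes f(\,\cdot\,j)\ell_k\otimes(E^{\otimes k}\otimes c),
\end{equation}
for $f\in C_0([0,\infty)\times Q\times Z)$, $c'\in F^{\otimes(k-1)}$ and $c\in F^{\otimes\N}$. It maps nondegenerately into the corner given by the full projection $1\otimes\ell_k\otimes E^{\otimes k}$. After tensoring with $\cK$, this projection is equivalent to $1_{\cM(\bar D)}$ by Brown's stabilisation theorem \cite{Bro77}. Conjugating $\rho_j^0\otimes\mathrm{id}_\cK$ by a partial isometry which implements the equivalence, we get a nondegenerate endomorphism $\rho_j$ of $\bar D$. The conjugation affects neither Cuntz classes nor traces. Hence \eqref{eq: rho} gives
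\begin{equation}\label{eq: Index}
\tau_y\circ\rho_j=\tfrac12\chi_j(y)\,\tau_{yj},\qquad\text{where}\quad\chi_j(y)=\frac{2\,\omega^k_1\cdots\omega^k_{k-1}}{\omega_1\cdots\omega_k}.
\end{equation}
Note that $\log_2\chi_j(y)$ is the number of $1$'s which $j$ removes from $\omega$, minus the number of $1$'s which it inserts.

Now fix a unital UCT Kirchberg algebra $A$. Choose a second countable, locally compact Hausdorff space $X$ with $K_{*+1}(C_0(X))\cong K_*(A)$ \cite[Section 23.10]{Bla98}, and realise it as a closed subset of $[2,\infty)\times Q_0$. Put
\[Y'=Y\setminus\big(X\times\{1^\infty\}\times\{z^1\}\big),\]
and let $D$ be the corresponding essential ideal of $\bar D$. For $A=\cO_2$ one can take $X=\emptyset$, so that $D=\bar D$. Since $\bar D$ is a cone and $\bar D/D\cong C_0(X)\otimes\cK$, the algebra $D$ is nuclear, satisfies the UCT, and has $K_*(D)\cong K_*(A)$.

The element $\rho_j(d)$ depends only on the restriction of $d$ to the closed subset $\{u=u^{k(j)}\}$ of $Y$, which lies in $Y'$. So $\rho_j(D)=\rho_j(\bar D)$, and the maps $\rho_j\colon D\to\bar D\subseteq\cM(D)$ are nondegenerate. The next lemma shows in particular that their kernels intersect trivially. Put $g(h)=\max(1-h,0)$ and define positive elements of $D$ by
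\[q=g\otimes1\otimes e_{11},\qquad q_k=g\,\ell_k\otimes E^{\otimes k},\]
where we regard $M_{n_k+1}$ as a corner of $\cK$.

\begin{lemma}\label{lemma: Twins}
For every nonzero $d\in D_+$ there is $k\in\N$ such that $q_k\precsim\rho_j(d)$ for all letters $j$ of class $k$.
\end{lemma}

\begin{proof}
Regard $d$ as a continuous function on $[0,\infty)\times Q\times Z$ with values in the AF-algebra $F^{\otimes\N}\otimes\cK$. Near a point where it is nonzero it is almost constant. Hence $f\otimes c\otimes e_{11}\precsim d$ for a nonzero positive function $f$ and a nonzero projection $c\in F^{\otimes m}$. The sets $\{(v,l)\colon|v|+T_l<T_k\}$ increase to $W\times\N$. By the choice of the points $y^k$, there is therefore $k>m$ such that $\mathrm{ev}_k(c\otimes1)\neq0$, and such that $f(yj)>0$ whenever $h\leq1$ and $j$ has class $k$. Now apply \eqref{eq: rho}.
\end{proof}

For the rest of the article we write $\cT=\cT(D,\rho)$ and $B_L=\cT\rtimes_{\alpha^L}\R$.

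\begin{prop}\label{prop: Kirchberg}
The $\C$-algebra $\cT$ is isomorphic to $A\otimes\cK$.
\end{prop}

\begin{proof}
The ideal generated by $q$ contains $x^*\rho_w(q)x$ for all $x\in D$ and $w\in W$. By \eqref{eq: Index} and Lemma \ref{lemma: Formulas}\ref{item: h}, for each $y\in Y$ some $\rho_w(q)$ is nonzero at $y$. So this ideal contains $D$, and $q$ is full in $\cT$.

Let $a\in\cT_+$ be nonzero. Since every class is infinite, Lemmas \ref{lemma: Compress} and \ref{lemma: Twins} give $k$ such that $q_k^{\oplus n}\precsim a$ for all $n$. The projection $\ell_k\otimes E^{\otimes k}$ is full in $C(Z)\otimes F^{\otimes\N}\otimes\cK$, so $q$ is dominated by a multiple of $q_k$. Thus $q^{\oplus n}\precsim a$ for all $n$. As $q$ is full, it follows that $b\precsim a$ for every $b\in\cT_+$. Hence $\cT$ is simple and purely infinite. It is also separable, nuclear, non-unital and $KK$-equivalent to $D$. By Zhang's dichotomy it is stable, and the Kirchberg--Phillips theorem \cite[Theorem 8.4.1]{Ror02} finishes the proof.
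\end{proof}

\begin{prop}\label{prop: Simple}
Let $L$ be admissible. Then the following hold.
\begin{enumerate}[label=\textit{(\roman*)}]
\item For every nonzero $b\in\Cu(B_L)$ there are $k\in\N$ and a nonzero $f\in C_c(\R)_+$ such that $[q_kf(H+L_j)]\leq b$ for all large $j$ of class $k$.\label{item: Shrink}
\item The crossed product $B_L$ is simple.\label{item: Simple}
\item The automorphism $\alpha^L_t$ is outer for every $t\neq0$.\label{item: Outer}
\end{enumerate}
\end{prop}

\begin{proof}
For \ref{item: Shrink}, we may assume that $b$ is the class of an element of $B_L$. Apply Lemma \ref{lemma: Compress} to it, using \eqref{eq: Crossed}. The resulting element of $\tilde D$ dominates some nonzero $df(H)$ with $d\in D_+$ and $f\in C_c(\R)_+$. Since $\tilde\rho_j(df(H))=\rho_j(d)f(H+L_j)$, the claim follows from Lemma \ref{lemma: Twins}.

For \ref{item: Simple}, it now suffices to show that every nonzero $q_kf(H)$ is full. Given $(y,r)\in Y\times\R$, admissibility provides a word $w$ of length greater than $h$ in the letters $0,\ldots,3$ with $f(r+L_w)\neq0$. Then $\tilde\rho_w(q_kf(H))$ is nonzero at $(y,r)$. As in the previous proof, the ideal generated by $q_kf(H)$ contains $\tilde D$, so it equals $B_L$.

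For \ref{item: Outer}, localise the Fock module at an irreducible representation of $D$. The weak closure of $\cT$ contains each $s_j$, and hence the projection $1-\sum_js_js_j^*$ onto the summand of the empty word. So the resulting representation of $\cT$ is irreducible. If $\alpha^L_t=\mathrm{Ad}(V)$ for a unitary $V\in\cM(\cT)$, then $V$ is a scalar multiple of $U_t$ in this faithful representation, and so $V$ is fixed by $\alpha^L$. Thus $V^*\lambda_t$ is central in $\cM(B_L)$, hence a scalar by \ref{item: Simple}. Applying the dual flow gives $t=0$.
\end{proof}

\section{Traces on the crossed product}

Let $L$ be admissible and let $\tau$ be a trace on $B_L$. Averaging over the unitary groups of the algebras $F^{\otimes m}$ shows that there is a Radon measure $\nu_\tau$ on $Y'\times\R$ with
\[\tau(x)=\int\tau_y(x(r))\,d\nu_\tau(y,r),\qquad x\in\tilde D_+.\]
As $\tilde D$ contains an approximate unit of $B_L$, the measure $\nu_\tau$ vanishes only if $\tau$ does. We compute with $\tau$ in $\pi_\tau(B_L)''$. This algebra contains the image of $\cM(\tilde D)$, and it contains the isometries $s_j$ as the strong limits of $s_je_n$, where $(e_n)$ is an approximate unit of $\tilde D$. For $x\in\tilde D_+$ we have $\sum_j\tau(\tilde\rho_j(x))=\sum_j\tau(x^{1/2}s_js_j^*x^{1/2})\leq\tau(x)$. By \eqref{eq: Index}, this gives
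\begin{equation}\label{eq: Sub}
\sum_j\int\tfrac12\chi_j(y)f(yj,r+L_j)\,d\nu_\tau(y,r)\leq\int f\,d\nu_\tau
\end{equation}
for $f\in C_c(Y'\times\R)_+$, and hence for all Borel functions $f\geq0$.

\subsection{The traceless case}

We will use twice that a subsemigroup of $\R$ is dense if it contains elements of both signs and two rationally independent elements.

\begin{prop}\label{prop: NoTrace}
Let $(L_0,L_1,L_2,L_3)=(-1,0,1,8\sqrt2)$ and $L_j=\theta2^j$ for $j\geq4$, where $\theta\in[1,2)$. Then $L$ is admissible and $B_L$ has no nonzero trace.
\end{prop}

\begin{proof}
Admissibility is clear. Let $\tau$ be a trace and consider the compact set $K=\{h=0,\ u=u^1,\ |r|\leq a\}$. There are $19$ words of length four and energy zero in the letters $0,1,2$, and each maps $K$ into itself. Since $\chi_j\geq1$ for letters of class $1$, iterating \eqref{eq: Sub} gives $\frac{19}{16}\nu_\tau(K)\leq\nu_\tau(K)$. So $\nu_\tau(K)=0$. The word consisting of $n$ copies of the letter $1$ maps $\{h\leq n,\ |r|\leq a\}$ into $K$, so this set is null as well. Hence $\nu_\tau=0$.
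\end{proof}

\subsection{The critical case}

\begin{defn}
An admissible sequence $L$ is \emph{critical} if the numbers $p_j=\frac12e^{-L_j}$ satisfy
\[\sum_jp_j=1\qquad\text{and}\qquad\sum_jp_jL_j=0.\]
\end{defn}

\begin{lemma}\label{lemma: Critical}
For every $\theta\in[1,2)$ there is a critical sequence with parameter $\theta$.
\end{lemma}

\begin{proof}
Put $L_2=8$ and $L_3=8\sqrt2$. Then $\varepsilon=\sum_{j\geq2}p_j<10^{-3}$ and $0<\sum_{j\geq2}p_jL_j<10^{-2}$. Let $p_0$ vary in $[(1-\varepsilon)/2,3/4]$, and put $p_1=1-\varepsilon-p_0$ and $L_i=-\log(2p_i)\in[-1,1]$ for $i=0,1$. At the left endpoint all energies are positive. At the right endpoint $p_0L_0<-0.3$ and $p_1L_1<0.2$, so $\sum_jp_jL_j<0$. Hence this sum vanishes for some $p_0$. One of $L_0,L_1$ is then negative, so $L$ is admissible.
\end{proof}

Fix a critical sequence $L$. Let $\mathbb P$ be the product measure on $J^{\mathbb Z}$ with marginals $(p_j)$, and let $\sigma$ be the shift $(\sigma\xi)_n=\xi_{n+1}$. For $y\in Y$, let $N(y)\in\{0,1,\ldots,\infty\}$ be the number of $1$'s in $\omega$.

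\begin{lemma}\label{lemma: Sync}
There is a measurable map $\bar y\colon J^{\mathbb Z}\to Y'$ such that the following hold for almost every $\xi$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item For each $(v,l)$, the coordinate $(z\xi_1\cdots\xi_n)_{v,l}$ is independent of $z\in Z$ for all large $n$.\label{item: Forward}
\item $N(\bar y(\xi))<\infty$ and $\bar y(\sigma\xi)=\bar y(\xi)\xi_1$.\label{item: Backward}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: T} and the Borel--Cantelli lemma, almost surely there is, for each large $k$, some $m\in[1,T_k]$ such that $\xi_m$ has class $k+2$. If $T_k\leq n\leq T_{k+1}$ and $|v|+T_l\leq T_{k+1}$, then $n+|v|+T_l<m+T_{k+2}$. So \ref{item: Forward} follows from Lemma \ref{lemma: Formulas}\ref{item: z}.

Put $y_*=(0,u^1,2^\infty,z^1)$. We claim that, almost surely, each coordinate of $y_*\xi_{-n}\cdots\xi_0$ is eventually constant as $n\to\infty$, where $\omega$ counts as a single coordinate. Since $\sum_jp_jk(j)<\infty$, almost surely $k(\xi_{-n})\leq n$ for all large $n$. For such $n$, the point $y_*\xi_{-n}$ has $h\leq n$ and no entry $1$ beyond position $n$. So Lemma \ref{lemma: Formulas}\ref{item: h} and \ref{item: omega} prove the claim for $h$, $u$ and $\omega$. By \ref{item: Forward}, the probability that $(z\xi_{-n}\cdots\xi_0)_{v,l}$ is independent of $z$ tends to $1$. Once this happens, the value no longer changes with $n$. This proves the claim, and the limit $\bar y(\xi)$ satisfies \ref{item: Backward}.
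\end{proof}

Let $\mu$ be the distribution of $\bar y$ and put $\nu_0=2^{-N}\mu\otimes\Leb$. Define a positive kernel on $Y'\times\R$ by
\[Pf(y,r)=\sum_jp_j\chi_j(y)f(yj,r+L_j).\]
If $N(y)<\infty$, then $\chi_j(y)=2^{N(y)-N(yj)}$. Since $\bar y(\xi)$ is independent of $\xi_1$, Lemma \ref{lemma: Sync}\ref{item: Backward} shows that $\nu_0P=\nu_0$.

\begin{lemma}\label{lemma: Measure}
Every Radon measure $\nu$ on $Y'\times\R$ with $\nu P\leq\nu$ is a multiple of $\nu_0$.
\end{lemma}

\begin{proof}
The kernel $P$ commutes with translations in $r$. After convolving with an approximate identity in $C_c(\R)_+$, we may assume that a Borel set is $\nu$-null whenever all of its sections over points of $Y'$ are Lebesgue null.

Consider the invertible transformation $\Theta(\xi,r)=(\sigma\xi,r+L_{\xi_1})$, which preserves $\mathbb P\otimes\Leb$. The steps $L_{\xi_n}$ have mean zero and their values generate a dense subgroup of $\R$. So the one-sided version of $\Theta$ is conservative by the Chung--Fuchs theorem \cite{CF51} and ergodic by the Choquet--Deny theorem \cite{CD60}. Both properties pass to its natural extension $\Theta$ \cite[Section 3.1]{Aar97}. Hopf's ratio ergodic theorem \cite[Section 2.2]{Aar97} therefore applies: for integrable $\phi,\psi\geq0$ with $\int\psi>0$, almost everywhere $\sum_n\psi\circ\Theta^n=\infty$ and
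\begin{equation}\label{eq: Hopf}
\lim_{m\to\infty}\frac{\sum_{n=1}^m\phi\circ\Theta^n}{\sum_{n=1}^m\psi\circ\Theta^n}=\frac{\int\phi}{\int\psi}.
\end{equation}

Let $K=K'\cup K''$, where
\[K'=\{h\leq a,\ u\in\{u^1,\ldots,u^a\},\ |r|\leq a\}\]
for an integer $a$ so large that $\nu_0(K')>0$, and $K''$ is any compact subset of $Y'\times\R$ on which $u\notin\{u^k\colon k\in\N\}$. No letter maps any point into $K''$. Write $\chi_w(y)=\prod_m\chi_{j_m}(yj_1\cdots j_{m-1})$. For $(y,r)\in K$ and $\xi\in J^{\mathbb Z}$, put
\[w_n=\xi_1\cdots\xi_n,\qquad x_n=(yw_n,r+L_{w_n}),\qquad\bar x_n=(\bar y(\sigma^n\xi),r+L_{w_n}).\]
Let $n(1)<n(2)<\cdots$ be the positive times at which $x_n\in K$. The first return kernel $P_K=\sum_{n\geq0}1_KP(1_{K^c}P)^n1_K$ satisfies
\[P_K^if(y,r)=\int\chi_{w_{n(i)}}(y)f(x_{n(i)})\,d\mathbb P(\xi),\]
where the integrand is zero if there are fewer than $i$ returns. Iterating the inequality $\nu\geq\nu1_KP+\nu1_{K^c}P$ gives $\nu P_K\leq\nu1_K$. Hence
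\begin{equation}\label{eq: Return}
\int_K\int\frac1m\sum_{i=1}^m\chi_{w_{n(i)}}(y)f(x_{n(i)})\,d\mathbb P\,d\nu\leq\int_Kf\,d\nu,\qquad f\geq0.
\end{equation}

We now compare $x_n$ with $\bar x_n$, using $\bar y(\sigma^n\xi)=\bar y(\xi)w_n$. By Lemmas \ref{lemma: Formulas} and \ref{lemma: Sync}, almost surely the following hold for all large $n$. The points $x_n$ and $\bar x_n$ agree in $h$, $u$, $r$ and any given finite set of coordinates of $z$. In particular, $x_n\in K$ if and only if $\bar x_n\in K$. If $N(y)<\infty$, they also agree in $\omega$. Finally, whether or not $N(y)$ is finite,
\[\chi_{w_n}(y)=2^{N_n(y)}\,2^{-N(\bar y(\sigma^n\xi))},\]
where $N_n(y)$ is the number of $1$'s among the first $R(w_n)$ entries of $\omega$. Note that $N_n(y)\to N(y)$.

Let $f\geq0$ be continuous and depend on only finitely many coordinates of $z$. Suppose that $f=1$ or that $N(y)<\infty$. Apply \eqref{eq: Hopf} to the functions $2^{-N}f1_K$ and $1_K$, evaluated at $(\bar y(\xi),r)$. It shows that, for almost every $(\xi,r)$, the integrand in \eqref{eq: Return} converges to
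\[2^{N(y)}\,\frac{\int_Kf\,d\nu_0}{\int_K2^N\,d\nu_0}.\]
Put $\kappa=\int_K2^Nd\nu\big/\int_K2^Nd\nu_0$. For $f=1$, Fatou's lemma gives $\kappa\,\nu_0(K)\leq\nu(K)<\infty$. So $\kappa$ is finite and $N<\infty$ holds $\nu$-almost everywhere on $K$. Fatou's lemma now applies to all $f$ as above, and gives $\nu\geq\kappa\nu_0$ on $K$. Both sides assign the same finite integral to $2^N\geq1$, so $\nu=\kappa\nu_0$ on $K$. Any two of the sets $K$ overlap in a set of positive $\nu_0$-measure, so $\kappa$ does not depend on $K$. By inner regularity, $\nu=\kappa\nu_0$.
\end{proof}

\begin{theorem}\label{thm: UniqueTrace}
If $L$ is critical, then $B_L$ has a nonzero trace $\tau$, unique up to scalars, and $\tau\circ\widehat{\alpha^L}_t=e^{-t}\tau$ for all $t\in\R$.
\end{theorem}

\begin{proof}
Let $\tau_0$ be the trace on $\tilde D$ given by the measure $e^r\nu_0$, extended to $\cM(\tilde D)_+$ in the usual way. Write $p_w=p_{j_1}\cdots p_{j_n}$. By \eqref{eq: Index},
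\begin{equation}\label{eq: Weights}
\tau_0(\tilde\rho_w(x))=p_w\iint2^{-N(yw)}\tau_{yw}(x(r))\,e^r\,dr\,d\mu(y),\qquad x\in\tilde D_+.
\end{equation}
As $\mu$ is stationary, it follows that $\sum_{|w|=n}\tau_0(\tilde\rho_w(x))=\tau_0(x)$ for every $n$. Let $B_0$ be the dense $*$-subalgebra of $B_L$ spanned by the elements $s_vxs_w^*$, with $x$ in the Pedersen ideal of $\tilde D$.

Let $\tau$ be a nonzero trace. By \eqref{eq: Sub}, the measure $\nu=e^{-r}\nu_\tau$ satisfies $\nu P\leq\nu$. By Lemma \ref{lemma: Measure}, after rescaling we have $\tau=\tau_0$ on $\tilde D$. Let $x$ be a positive element of the Pedersen ideal and let $w$ be nonempty. Then $\tau(xs_w)=\tau(s_w\tilde\rho_w(x))=\tau(\tilde\rho_w(x)s_w)$. Iterating this and using \eqref{eq: Weights}, we get
\[|\tau(xs_w)|\leq\tau_0(\tilde\rho_w^{\,n}(x))=O(p_w^n),\]
so $\tau(xs_w)=0$. For $v\neq w$, the product $s_w^*s_v$ is zero or of the form $s_{w'}$ or $s_{w'}^*$ with $w'$ nonempty. Therefore
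\begin{equation}\label{eq: Trace}
\tau(s_vxs_w^*)=\delta_{v,w}\,\tau_0(x)
\end{equation}
on $B_0$. This determines the bounded functionals $\tau(x\,\cdot\,x)$ on $B_L$. Letting $x$ run through an approximate unit, we see that it determines $\tau$. The scaling property holds for $\tau_0$, and hence for $\tau$ by uniqueness.

For existence, fix a nonzero $f\in C_c(\R)_+$ and put $b=qf(H)$. Then $0<d_{\tau_0}(b)<\infty$. Indeed, $\mu(\{h=0\})>0$ by stationarity and Lemma \ref{lemma: Formulas}\ref{item: h}. The formula $\tau_n(a)=\sum_{|w|=n}\tau_0(a_{w,w})$ defines positive functionals of norm $d_{\tau_0}(b)$ on $\overline{bB_Lb}$. On an element $s_vxs_w^*$ of $bB_0b$, the value of $\tau_n$ is given by \eqref{eq: Trace} as soon as $n\geq|v|,|w|$. So the $\tau_n$ converge pointwise to a nonzero bounded positive functional satisfying \eqref{eq: Trace}. This functional is tracial. To see this, let $a=s_vxs_w^*$ and $a'=s_{v'}x's_{w'}^*$. It vanishes on both $aa'$ and $a'a$ unless, after possibly exchanging $a$ and $a'$, we have $v'=v''w$ and $w'=v''v$ for some word $v''$. In that case both values equal $\tau_0(\tilde\rho_{v''}(x)x')$. Since $\overline{bB_Lb}$ is full, this trace extends to $B_L$.
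\end{proof}

\section{Failure of classification}

We now restrict to the finite-dimensional fibres of $D^0$. Let $\pi\colon\bar D\to C(Z,\cK)$ be evaluation at $(h,u,\omega)=(0,u^1,1^\infty)$. For $w=j_1\cdots j_n$, let $\cL_w$ be the line bundle over $Z$ given by the projection
\[z\mapsto\bigotimes_{m=1}^n\ell_{k(j_m)}(zj_1\cdots j_{m-1}),\]
and let $\Delta(w)$ be the product of the entries of $1^\infty w\in\Omega$. The projection $E^{\otimes k}$ has rank one in every irreducible representation of $F^{\otimes k}$. So, on the factor $F^{\otimes\N}$, the map \eqref{eq: rho} pulls back a finite-dimensional irreducible representation indexed by $\omega$ to a single copy of the one indexed by $\omega j$. Consequently,
\begin{equation}\label{eq: Bundle}
\pi(\rho_w(q))\text{ is a scalar multiple of a projection with range }\cL_w^{\oplus\Delta(w)}.
\end{equation}

For $k\in\N$, let $Z_k\subseteq Z$ be obtained by fixing the value of the coordinate $(\emptyset,k)$. Thus $\ell_k$ is constant on $Z_k$.

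\begin{lemma}\label{lemma: Euler}
Let $L$ be admissible and $k\in\N$. Let $G$ be a finite set of words of length greater than $T_k$, whose energies lie in an interval of length one. Then every continuous section of $\bigoplus_{w\in G}\cL_w^{\oplus\Delta(w)}$ over $Z_k$ has a zero.
\end{lemma}

\begin{proof}
Let $x_{v,l}$ be the Euler class of the tautological line bundle of the coordinate $(v,l)\neq(\emptyset,k)$. By the K\"unneth formula, a monomial in these classes is nonzero on $Z_k$ provided that each $x_{v,l}$ has exponent at most $n_l$.

Let $w=j_1\cdots j_n\in G$ and $k_m=k(j_m)$. Call $m$ a \emph{record} if $m+T_{k_m}>m'+T_{k_{m'}}$ for all $m'<m$. By Lemma \ref{lemma: Formulas}\ref{item: z}, the $m$-th tensor factor of $\cL_w$ is the tautological bundle of the coordinate $(j_1\cdots j_{m-1},k_m)$ if $m$ is a record, and is trivial otherwise. So the Euler class of $\cL_w$ on $Z_k$ is a sum of classes $x_{v,l}$.

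Let $m$ be the last record, and \emph{charge} $w$ to the coordinate $(v,l)=(j_1\cdots j_{m-1},k_m)$. Then $m'+T_{k_{m'}}\leq m+T_l$ for all $m'\leq n$. This has two consequences. Taking $m'=n$ shows that $w=vw'$ with $1\leq|w'|\leq T_l$. Since $k_{m'}\leq T_{k_{m'}}$, we also get $R(w)-n\leq T_l$, so that $\Delta(w)\leq2^{T_l}$ by Lemma \ref{lemma: Formulas}\ref{item: omega}.

As $|w|>T_k$, the first consequence shows that $(v,l)\neq(\emptyset,k)$. So $x_{v,l}$ is one of the summands of the Euler class of $\cL_w$. Together with Lemma \ref{lemma: Count}, it also shows that at most $c_1+\cdots+c_{T_l}$ words in $G$ are charged to any given coordinate $(v,l)$. By \eqref{eq: n}, the sum of $\Delta(w)$ over these words is at most $n_l$.

The Euler class of $\bigoplus_{w\in G}\cL_w^{\oplus\Delta(w)}$ is the product of the Euler classes of its summands. It is a polynomial in the $x_{v,l}$ with nonnegative coefficients. Selecting from each factor the class to which $w$ is charged produces a nonzero monomial. Hence the Euler class is nonzero.
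\end{proof}

\begin{prop}\label{prop: Sparse}
Let $L$ be admissible and let $b=[qf(H)]\in\Cu(B_L)$, where $f\in C_c(\R)_+$ is supported in an interval of length one. For every nonzero $a\in\Cu(B_L)$ there is $T\in\N$ such that the set
\[\{t\in\R\colon\widehat{\alpha^L}_t(a)\leq b\}\]
lies within bounded distance of $\{L_w\colon|w|\leq T\}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: Simple}\ref{item: Shrink}, we may assume that $a=[q_kf_1(H)]$, where $f_1\geq0$ and $f_1(r_0)=1$ for some $r_0$. Suppose that $q_kf_1(H+t)\precsim qf(H)$ and put $r=r_0-t$. It suffices to show that $f(r+L_w)\neq0$ for some word $w$ with $|w|\leq T_k$.

Localising the Fock module of \eqref{eq: Crossed} at $r$ and at $\pi|_{Z_k}$ gives a representation $\Pi$ of $B_L$ on the Hilbert $C(Z_k)$-module $C(Z_k,\ell^2(W)\otimes\ell^2)$, with
\[\Pi(qf(H))=\bigoplus_{w\in W}f(r+L_w)\,\pi(\rho_w(q)).\]
On the summand of the empty word, $\Pi(q_kf_1(H+t))$ is the constant projection $\ell_k$. Let $\zeta$ be a constant unit vector in its range. Choose $x\in B_L$ with $\|x^*qf(H)x-q_kf_1(H+t)\|<1$. Then $\Pi((qf(H))^{1/2}x)\zeta$ vanishes nowhere on $Z_k$. By compactness, the same is true of its component in the summands indexed by some finite set $G$ of words with $f(r+L_w)\neq0$. By \eqref{eq: Bundle}, this component is a section of $\bigoplus_{w\in G}\cL_w^{\oplus\Delta(w)}$. By Lemma \ref{lemma: Euler}, the set $G$ contains a word of length at most $T_k$.
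\end{proof}

\begin{theorem}\label{thm: Rigid}
Let $L$ and $L'$ be admissible, with parameters $\theta$ and $\theta'$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item There is a nonzero $b\in\Cu(B_L)$ such that no nonzero $a\in\Cu(B_L)$ satisfies $\widehat{\alpha^L}_t(a)\leq b$ for all large $t$.\label{item: Gaps}
\item If there is an isomorphism $\Cu(B_L)\cong\Cu(B_{L'})$ which intertwines the dual flows, then $\theta=\theta'$.\label{item: Theta}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b\neq0$ be as in Proposition \ref{prop: Sparse}. For fixed $T$, the set $\{L_w\colon|w|\leq T\}$ has $O((\log s)^T)$ points in $[-s,s]$. No half-line lies within bounded distance of such a set, which proves \ref{item: Gaps}.

For \ref{item: Theta}, apply Proposition \ref{prop: Simple}\ref{item: Shrink} to the image of $b$ in $\Cu(B_{L'})$. This yields a nonzero $a\in\Cu(B_L)$ such that $\widehat{\alpha^L}_{\theta'2^j}(a)\leq b$ for infinitely many $j$. Let $T$ be given by Proposition \ref{prop: Sparse}. For these $j$, the number $\theta'2^j$ is within bounded distance of $\theta$ times a sum of at most $T$ powers of $2$. Dividing by $\theta2^j$, we see that $\theta'/\theta$ is a limit of sums of $T$ elements of $\{0\}\cup2^{\mathbb Z}$. This is a closed subset of $[0,\infty)$, so the set of such sums is closed too. Hence $\theta'/\theta\in\mathbb Z[1/2]$. By symmetry $\theta/\theta'\in\mathbb Z[1/2]$, so $\theta'/\theta$ is a power of $2$. As $\theta,\theta'\in[1,2)$, we conclude that $\theta=\theta'$.
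\end{proof}

It remains to assemble the main results. For admissible $L$, Proposition \ref{prop: Kirchberg} and Lemma \ref{lemma: Corner} turn $\alpha^L$ into a flow on $A$, which we denote by $\gamma^L$. Its crossed product is a full corner of $B_L$. So it is simple, it has the same traces and the same Cuntz semigroup as $B_L$, compatibly with the dual flows, and it is $\Z$-stable or purely infinite precisely when $B_L$ is.

\begin{theorem}\label{thm: KMS}
Let $A$ be a unital UCT Kirchberg algebra and let $\beta\neq0$. There are pairwise non-cocycle conjugate flows $\gamma^\theta$ on $A$, for $\theta\in[1,2)$, which are of type $\III$ at inverse temperature $\beta$ and whose crossed products are not $\Z$-stable.
\end{theorem}

\begin{proof}
Replacing $t$ by $t/\beta$, it suffices to treat $\beta=1$. Use Lemma \ref{lemma: Critical} to choose a critical sequence $L$ with parameter $\theta$, and put $\gamma^\theta=\gamma^L$. By Proposition \ref{prop: Simple} and Theorem \ref{thm: UniqueTrace}, this flow is of type $\III$ at inverse temperature $1$. By Theorem \ref{thm: Rigid}\ref{item: Theta}, distinct parameters give flows which are not cocycle conjugate.

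Let $b$ be as in Theorem \ref{thm: Rigid}\ref{item: Gaps}, and let $a$ be a nonzero positive element of the Pedersen ideal of $B_L$. Then $d_\tau(\widehat{\alpha^L}_t(a))=e^{-t}d_\tau(a)\to0$ as $t\to\infty$, while $d_\tau(b)>0$ by simplicity. If $B_L$ were $\Z$-stable, Proposition \ref{prop: Strict} would give $\widehat{\alpha^L}_t([a])\leq b$ for all large $t$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm: Traceless}
Let $A$ be a unital UCT Kirchberg algebra. There are pairwise non-cocycle conjugate, pointwise outer flows $\gamma^\theta$ on $A$, for $\theta\in[1,2)$, whose crossed products are simple and traceless but not purely infinite. They have no KMS states and do not have the Rokhlin property.
\end{theorem}

\begin{proof}
Put $\gamma^\theta=\gamma^L$, with $L$ as in Proposition \ref{prop: NoTrace}. By Propositions \ref{prop: Simple} and \ref{prop: NoTrace}, the flow is pointwise outer and its crossed product is simple and traceless. In particular, it has no KMS states. Theorem \ref{thm: Rigid} shows that the flows are pairwise non-cocycle conjugate, and that $\Cu(B_L)$ has more than one nonzero element. So $B_L$ is not purely infinite. Since the crossed product of a unital Kirchberg algebra by a Rokhlin flow is purely infinite \cite{Kish96}, the flow $\gamma^\theta$ does not have the Rokhlin property.
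\end{proof}

\begin{rmk}\label{rmk: QF}
If $A=\cO_n$ with $2\leq n<\infty$, then no flow from Theorem \ref{thm: KMS} is cocycle conjugate to a flow of the form $s_i\mapsto e^{itL_i}s_i$, generic or not. Indeed, take $\beta=1$. Then the $L_i$ would be positive and generate a dense subgroup of $\R$. The crossed product of such a flow is the $\C$-algebra of a topologically principal \'etale groupoid. So every nonzero positive element $b$ in it dominates a nonzero element of the diagonal \cite[Lemma 3.2]{BCS15}, and hence some nonzero $f(H)\geq0$. It then dominates $f(H+L_w)$ for every word $w$. The gaps between the numbers $L_w$ tend to zero at infinity. Thus, if $f_1\geq0$ has compact support inside $\{f>0\}$, then $f_1(H+t)\precsim b$ for all large $t$. This is incompatible with Theorem \ref{thm: Rigid}\ref{item: Gaps}.
\end{rmk}

\begin{rmk}
Our results show that any abstract classification of flows on Kirchberg algebras in terms of $K$-theory and traces needs a regularity hypothesis on the flow, in addition to simplicity of the crossed product. In our examples, the failure of equivariant $\Z$-stability is detected by the crossed product. We do not know whether a flow on a Kirchberg algebra whose crossed product is simple and $\Z$-stable must be equivariantly $\Z$-stable.
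\end{rmk}

\end{document}
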